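\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\wedge}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[The global maximum of Hitchin's functional]{The global maximum of Hitchin's functional\\ for $G_2$ calibrations with $T^3$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a torsion-free $G_2$ structure on a compact manifold has the largest volume among all closed $G_2$ structures in its cohomology class which are preserved by an effective action of a $3$-torus. No condition is imposed on the orbits or on the distance between the two structures. Conversely, the class of an invariant closed $G_2$ structure contains a torsion-free one on a finite cover exactly when the volume is bounded on its invariant representatives. Both results rest on a sharp inequality for closed $3$-forms on hypersymplectic $4$-tori, which we prove with pseudoholomorphic curves.
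\end{abstract}

\maketitle

\section*{\S0. Introduction}

The local deformation theory of Ricci-flat metrics with special holonomy is well understood. Goto [8] treats Calabi--Yau, hyperk\"ahler, $G_2$ and $\mathrm{Spin}(7)$ structures together, as systems of closed differential forms, and proves that their moduli spaces are smooth and are locally embedded in de Rham cohomology by the periods. It is much harder to say which cohomology classes occur, and what distinguishes the torsion-free structure among the closed forms with the same periods.

In dimension $7$ Hitchin [11] turns these into variational problems. A torsion-free $G_2$ structure is a critical point of the volume on the closed $G_2$ structures in its class, and is a local maximum up to diffeomorphisms. The gradient flow is Bryant's Laplacian flow [1]. Donaldson [4] asks whether the maximum is global. The functional can be unbounded on manifolds which have no torsion-free structure [1], [14]. The maximum is known to be global among the product structures $\theta_{123}-\sum\theta_i\w\omega_i$ on $T^3\times X^4$, by the arithmetic--geometric mean inequality (see Fine--Yao [7]), and Zheng [20] studies concavity along special families of these.

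We answer Donaldson's question for all closed $G_2$ structures with $T^3$ symmetry. Let $M$ be a compact connected $7$-manifold.

\begin{stm}{Theorem 1-3}
Let $\phi_0$ be a torsion-free $G_2$ structure on $M$, and let $\phi$ be a closed $G_2$ structure cohomologous to $\phi_0$. If $\phi$ is preserved by an effective action of $T^3$, then
$$\Vol(\phi)\le\Vol(\phi_0),$$
with equality if and only if $\phi$ is torsion-free.
\end{stm}

The action need not preserve $\phi_0$, and $\phi$ need not be a deformation of $\phi_0$. The volume also decides whether a torsion-free structure exists.

\begin{stm}{Theorem 1-2 (Criterion for existence)}
Let $\phi$ be a closed $G_2$ structure on $M$ preserved by an effective action of $T^3$. The following are equivalent.
\begin{enumerate}
\item The volume is bounded above on the invariant closed $G_2$ structures cohomologous to $\phi$.
\item The class of an orbit in $H_3(M,\R)$ is not zero.
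\item On some finite cover of $M$, the pull-back of $[\phi]$ contains a torsion-free $G_2$ structure.
\end{enumerate}
\end{stm}

In dimension $6$ we obtain a statement of Torelli type: an $SU(3)$ structure with $T^2$ symmetry, for which $\omega$ and $\operatorname{Re}\Omega$ are closed and have the periods of a Calabi--Yau structure, is itself a Calabi--Yau structure (Theorem 4-1).

The local forms of closed $G_2$ structures with $T^3$ symmetry are due to Yao--Zhou [19], following Madsen--Swann [13]. When $\phi$ does not vanish on the orbits it is given by a hypersymplectic triple on a $4$-manifold together with a closed $3$-form $\gamma$, and the volume is a multiple of $\int(1-|\gamma|^2)^{1/3}v$. The difficulty comes from a non-zero class $[\gamma]$ on the $4$-torus. One has to show that no change of the triple can reduce the cost of $\gamma$ by more than it loses in volume. For this we fibre the torus by pseudoholomorphic curves. The action coordinates of the fibration produce volume forms whose integrals are cohomological, and H\"older's inequality then gives the sharp bound. When $\phi$ vanishes on the orbits, the bound follows by a limiting argument.

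Besides standard results, we use the recent solution [18] of Donaldson's conjecture [3] on hypersymplectic $4$-manifolds, which is stated as Theorem 2-0-3. We do not settle Donaldson's question without symmetry. In particular our theorems say nothing about manifolds with holonomy equal to $G_2$.

Section 1 contains the definitions and statements. In section 2 we prove the inequality on the $4$-torus (Theorem 1-4). The fibration is constructed in subsection 2-1 and the action coordinates in subsection 2-2. Section 3 gives the proofs of the main theorems, and section 4 treats Calabi--Yau structures.

\section*{\S1. $G_2$ calibrations with symmetry}

A $3$-form $\phi$ on a real vector space of dimension $7$ defines a symmetric bilinear form with values in the $7$-forms,
$$b_\phi(u,u')=\tfrac16\, i_u\phi\w i_{u'}\phi\w\phi .$$
We call $\phi$ \emph{definite} if $b_\phi$ is definite. The definite forms make up one open $GL(7,\R)$-orbit, with isotropy group $G_2$. A definite form determines an orientation and a metric by $b_\phi=g_\phi\otimes\vol_\phi$. In any basis we have
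\begin{equation}\det b_\phi=(\vol_\phi)^9.\tag{1-1}\end{equation}
The cross product is given by $g_\phi(u\times u',\cdot)=\phi(u,u',\cdot)$. We refer to [1] and [12] for the basic facts of $G_2$ geometry.

A \emph{closed $G_2$ structure} on $M$ is a closed $3$-form which is definite at every point. It is \emph{torsion-free} if also $d{*\phi}=0$. In that case it is parallel and its metric is Ricci-flat. Hitchin's functional and its first variation are
\begin{equation}\Vol(\phi)=\int_M\vol_\phi,\qquad \delta\Vol=\tfrac13\int_M\delta\phi\w{*\phi},\tag{1-2}\end{equation}
where $M$ is oriented by $\phi$.

Let $T=T^3$ act effectively on $M$, and let $U_1,U_2,U_3$ be the vector fields of a basis of its Lie algebra. Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. The contraction of an invariant closed form with $U_i$ is again invariant and closed. So for an invariant closed $3$-form $\phi$,
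$$c=\phi(U_1,U_2,U_3)$$
is a constant, and the $1$-forms
$$\alpha_i=\phi(U_j,U_k,\cdot)$$
are closed and satisfy $\alpha_i(U_l)=c\,\delta_{il}$. By averaging, every real cohomology class has an invariant representative. Hence an invariant closed $G_2$ structure can be approximated by invariant ones with rational cohomology class.

We write $o\in H_3(M,\R)$ for the image of the fundamental class of $T$ under an orbit map. If $o=0$, then $c=0$ for every invariant closed $3$-form.

\begin{stm}{Definition 1-1}
A triple $\omega=(\omega_1,\omega_2,\omega_3)$ of $2$-forms in oriented dimension $4$ is positive if the matrix $(\omega_i\w\omega_l)$ is positive definite. A positive triple of closed forms on a compact connected $4$-manifold $X$ is hypersymplectic. It is normalized if $\frac12\int_X\omega_i\w\omega_l=V\delta_{il}$ for a constant $V>0$.
\end{stm}

For a positive triple there is a unique metric for which the $\omega_i$ are self-dual and the volume form is
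$$v=\det\big(\tfrac12\,\omega_i\w\omega_l\big)^{1/3}.$$
Norms are taken in this metric. A hypersymplectic triple is \emph{hyperk\"ahler} if $\frac12\omega_i\w\omega_l=\delta_{il}v$.

The next two theorems are proved in section 3.

\begin{stm}{Theorem 1-2}
Let $\phi$ be a closed $G_2$ structure on $M$ preserved by an effective action of $T$. The following are equivalent.
\begin{enumerate}
\item $\Vol$ is bounded above on the invariant closed $G_2$ structures in $[\phi]$.
\item $o\ne0$.
\item On some finite cover of $M$, the pull-back of $[\phi]$ contains a torsion-free $G_2$ structure.
\end{enumerate}
\end{stm}

\begin{stm}{Theorem 1-3}
If $\phi$ is as in Theorem 1-2 and $\phi_0\in[\phi]$ is a torsion-free $G_2$ structure, then $\Vol(\phi)\le\Vol(\phi_0)$, with equality if and only if $\phi$ is torsion-free.
\end{stm}

They rest on the following inequality, which is proved in section 2.

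\begin{stm}{Theorem 1-4}
Let $X$ be the $4$-torus, and let $\omega$ be a normalized hypersymplectic triple, joined to a flat hyperk\"ahler triple $\bar\omega$ by a smooth path of hypersymplectic triples with constant cohomology classes. Let $\gamma$ be a closed $3$-form with $|\gamma|<1$ everywhere. Let $a$ be the norm, in the flat metric, of the parallel form $\bar\gamma$ cohomologous to $\gamma$. Then $a<1$ and
$$\int_X(1-|\gamma|^2)^{1/3}\,v\ \le\ (1-a^2)^{1/3}\,V .$$
\end{stm}

Such a path always exists, by Theorem 2-0-3.

\section*{\S2. The inequality on the $4$-torus}

\subsection*{\S2-0 Preliminary results}

The \emph{standard triple} of a coframe $e,f_1,f_2,f_3$ is
\begin{equation}\hat\omega_i=e\w f_i+f_j\w f_k .\tag{2-0-1}\end{equation}
It is preserved by a group $SU(2)$ which is transitive on unit covectors. At a point, every positive triple is obtained from a standard triple of its metric by a $3\times3$ matrix of determinant $\pm1$. We call it \emph{right-handed} if the determinant is $+1$. Handedness is constant in continuous families, and is reversed by $\omega\mapsto-\omega$.

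\begin{stm}{Lemma 2-0-1}
Let $\theta_1,\theta_2,\theta_3$ be a coframe of $\R^3$, and let $\omega_i$ be $2$-forms and $\gamma$ a $3$-form on $\R^4$. Then
$$\phi=\theta_{123}-\sum\theta_i\w\omega_i+2\gamma$$
is definite if and only if, for one orientation of $\R^4$, the triple $\omega$ is positive and right-handed and $|\gamma|<1$. In this case
$$\vol_\phi=(1-|\gamma|^2)^{1/3}\,\theta_{123}\w v .$$
\end{stm}

\begin{proof}
On $\R^3$ the matrix of $b_\phi$ is $\frac12\theta_{123}\w\omega_i\w\omega_l$. So we may assume that $\omega$ is positive. After acting by $SL(3,\R)$ on the $\theta_i$ and choosing the coframe suitably, we have $\omega=\pm\hat\omega$ and $\gamma=r f_{123}$, where $r=|\gamma|$. The value of $b_\phi$ on the vector dual to $e$ is $\pm\theta_{123}\w v$. So the sign must be $+$, and then
$$\phi=\rho+e\w\sum\theta_i\w f_i,\qquad \rho=\theta_{123}-\sum\theta_i\w f_j\w f_k+2rf_{123}.$$
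Suppose that $r<1$, and put $h=\sqrt{1-r^2}$. Let
$$\zeta=-r+\sqrt{-1}\,h,\qquad \lambda=1-\sqrt{-1}\,r/h,\qquad z_i=\lambda^{1/3}(\theta_i+\zeta f_i).$$
The numbers $\operatorname{Re}(\lambda\zeta^n)$ for $n=0,1,2,3$ are $1,0,-1,2r$. Therefore $\rho=\operatorname{Re}(z_{123})$. Since $|\lambda|=1/h$, we have
$$\tfrac{\sqrt{-1}}2\sum z_i\w\bar z_i=h^{1/3}\sum\theta_i\w f_i .$$
Thus $\phi$ is the standard definite form on $\mathbb C^3\oplus\R$ in the coframe $z_1,z_2,z_3,h^{-1/3}e$, and its volume form is $h^{2/3}\theta_{123}\w v$. By (1-1), $\det b_\phi=(1-r^2)^3$. This is a polynomial identity, so it holds for all $r$. Since $b_\phi$ is positive on $\R^3$, it is not definite for $r\ge1$.
\end{proof}

Let $\omega$ be a right-handed positive triple. The Gram--Schmidt process gives a standard triple $\hat\omega$ with
\begin{equation}\omega_1=l_1\hat\omega_1,\qquad \omega_2\in l_2\hat\omega_2+\R\hat\omega_1,\qquad \omega_3\in l_3\hat\omega_3+\R\hat\omega_1+\R\hat\omega_2,\tag{2-0-2}\end{equation}
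where $l_i>0$ and $l_1l_2l_3=1$. Let $J$ be the orthogonal complex structure with fundamental form $\hat\omega_3$. Its complex lines are exactly the oriented planes on which $\omega_1=\omega_2=0$ and $\omega_3>0$. In particular $\omega_3$ tames $J$. The form $\hat\omega_1+\sqrt{-1}\,\hat\omega_2$ trivializes the canonical bundle of $J$.

\begin{stm}{Lemma 2-0-2}
Let $\xi,\eta$ be covectors whose common kernel is a $J$-complex line, with $\xi\w\eta\w\omega_3>0$. Let $Z_1,Z_2$ be vectors dual to $\xi,\eta$. Define $4$-forms
$$m=\xi\w\eta\w\omega_3,\qquad w=\tfrac12\,\omega_3^2,\qquad D_n=\xi\w\eta\w i_{Z_n}\omega_1\w i_{Z_n}\omega_2\quad(n=1,2).$$
They are positive and independent of the choice of $Z_1,Z_2$. For every $3$-form $\gamma$,
$$v^3\le w\,D_1D_2,\qquad (\xi\w\gamma)^2\le|\gamma|^2\,m\,D_2 .$$
Here the products are those of the coefficients with respect to any volume form.
\end{stm}

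\begin{proof}
If $Z$ lies in the kernel, then $i_Z\omega_1$ and $i_Z\omega_2$ are combinations of $\xi$ and $\eta$. So we may take $Z_1,Z_2$ orthogonal to the kernel. The group $SU(2)$ is transitive on complex lines, so we may assume that $\xi\w\eta=\kappa\,e\w f_3$ with $\kappa>0$. For $Z$ orthogonal to the kernel, (2-0-1) and (2-0-2) give
\begin{equation}i_Z\omega_1\w i_Z\omega_2=l_1l_2\,|Z|^2f_1\w f_2 .\tag{2-0-3}\end{equation}
We have $|Z_1|=|\eta|/\kappa$ and $|Z_2|=|\xi|/\kappa$. Hence
$$m=\kappa l_3\,v,\qquad w\ge l_3^2\,v,\qquad D_1=\frac{|\eta|^2}{\kappa l_3}\,v,\qquad D_2=\frac{|\xi|^2}{\kappa l_3}\,v .$$
The two inequalities now follow from $\kappa\le|\xi||\eta|$ and $|\xi\w\gamma|\le|\xi||\gamma|$.
\end{proof}

The following theorem is used in section 3.

\begin{stm}{Theorem 2-0-3 ([18])}
Every normalized hypersymplectic triple on a compact connected $4$-manifold is joined to a hyperk\"ahler triple by a smooth path of hypersymplectic triples with constant cohomology classes.
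\end{stm}

By the classification of compact hyperk\"ahler $4$-manifolds, the end point is a flat torus or a K3 surface.

\subsection*{\S2-1 Fibrations by holomorphic tori}

In the rest of this section $X$ is the $4$-torus. We put $H=H_1(X,\R)$, so that $H_2(X,\R)=\Lambda^2H$, and we identify parallel forms on the flat torus with forms on $H$. Let $\omega^t$, $0\le t\le1$, be the path in Theorem 1-4, with $\omega^0=\omega$ and $\omega^1=\bar\omega$. Changing its sign if necessary, we assume that it is right-handed. Let $J_t$ be the associated almost complex structures.

\begin{stm}{Proposition 2-1-1}
Let $P\subset H$ be a rational plane on which $\bar\omega_1$ and $\bar\omega_2$ vanish. Let $A\in\Lambda^2P$ be the primitive integral class with $\bar\omega_3(A)>0$. Assume that
\begin{equation}\{A'\in H_2(X,\Z)\mid\bar\omega_1(A')=\bar\omega_2(A')=0\}=\Z A.\tag{$*$}\end{equation}
Then there is a smooth fibration $X\to B$ over a closed surface whose fibres are $J_0$-holomorphic tori in the class $A$.
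\end{stm}

\begin{proof}
Let $\mathcal M$ be the space of pairs $(t,C)$, where $C$ is an embedded $J_t$-holomorphic torus in the class $A$. For the facts on holomorphic curves used below see [9] and [15].

\emph{Compactness.} The symplectic forms $\omega_3^t$ tame $J_t$. By Gromov's theorem, a sequence in $\mathcal M$ has a subsequence converging to a stable map of genus one. Since $\pi_2(X)=0$, there are no non-constant holomorphic spheres. So the domain contains a smooth component of genus one. Any other components would form trees of constant spheres, which are unstable. Thus the domain is a smooth torus and the convergence is smooth. The limit is simple because $A$ is primitive. Since $A\cdot A=0$ and $c_1=0$, the adjunction formula shows that it is embedded. Hence $\mathcal M$ is compact.

\emph{Deformations.} We adapt McLean's argument [16]. Let $(t_0,C)\in\mathcal M$, with normal bundle $N$, and write $\omega_n$ for $\omega_n^{t_0}$ in this step. Consider the map
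$$(t,Z)\longmapsto(\exp_Z^*\omega_1^t,\ \exp_Z^*\omega_2^t),$$
defined for small sections $Z$ of $N$ of class $C^{1,1/2}$. Its zeros are the nearby points of $\mathcal M$. Since $[\omega_1^t]$ and $[\omega_2^t]$ vanish on $A$, it takes values in pairs of $2$-forms of class $C^{0,1/2}$ with integral zero. Its linearization in $Z$ is
$$L(Z)=\big(d(i_Z\omega_1|_C),\ d(i_Z\omega_2|_C)\big).$$
By (2-0-3), the map $Z\mapsto\beta=i_Z\omega_1|_C$ is an isomorphism $N\to T^*C$, and $i_Z\omega_2|_C=R\beta$ for an endomorphism $R$ with $\beta\w R\beta>0$ whenever $\beta\ne0$. So $L$ becomes $\beta\mapsto(d\beta,dR\beta)$.

The operator $u\mapsto d(R\,du)$ is a scalar elliptic operator of index zero. Its kernel consists of the constants, because $\int u\,d(R\,du)=-\int du\w R\,du$. So its image is the space of $2$-forms with integral zero. It follows that $L$ is surjective, and that $\beta\mapsto[\beta]$ identifies $\ker L$ with $H^1(C,\R)=\R^2$.

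A non-zero element of $\ker L$ is locally $du$ with $d(R\,du)=0$. By the theorem of Hartman and Wintner [10], its zeros are isolated and have negative index. Since $C$ is a torus, it has no zeros.

By the implicit function theorem, the projection $\mathcal M\to[0,1]$ is open. Also, evaluation $\ker L\to N_x$ is an isomorphism at every $x\in C$. So the curves near $C$ with $t=t_0$ fibre a neighbourhood of $C$ over a disc.

\emph{Conclusion.} For $t=1$ the linear tori tangent to $P$ belong to $\mathcal M$. The image of $\mathcal M\to[0,1]$ is open and closed, so it contains $0$. The union of the curves with $t=0$ is therefore non-empty, open and closed, and so it is $X$. Distinct curves are disjoint, by positivity of intersections and $A\cdot A=0$. This gives the fibration.
\end{proof}

Condition $(*)$ can be achieved by a small linear change.

\begin{stm}{Lemma 2-1-2}
Let $P_0\subset H$ be any plane on which $\bar\omega_1$ and $\bar\omega_2$ vanish. There are elements $g\in SL(H)$, arbitrarily close to the identity, such that $P=g^{-1}P_0$ is rational and $(*)$ holds for $g^*\bar\omega$ and $P$.
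\end{stm}

\begin{proof}
Choose $g_0$ close to the identity with $P=g_0^{-1}P_0$ rational. Let $Q$ be the identity component of the stabilizer of $P_0$ in $SL(H)$. We look for $g=qg_0$ with $q\in Q$.

Let $A'\notin\Lambda^2P$ be an integral class. The $Q$-invariant subspaces of $\Lambda^2H$ are $0$, $\Lambda^2P_0$, $P_0\w H$ and $\Lambda^2H$. So the orbit $Qg_0A'$ spans a subspace of dimension at least $5$. The common kernel of $\bar\omega_1$ and $\bar\omega_2$ in $\Lambda^2H$ has dimension $4$. Hence those $q$ for which $qg_0A'$ lies in this kernel form a proper analytic subset of $Q$. There are countably many classes $A'$, and Baire's theorem gives the result.
\end{proof}

\subsection*{\S2-2 Action coordinates}

We keep the assumptions of Proposition 2-1-1. Let $e,f_1,f_2,f_3$ be a parallel coframe for which $\bar\omega$ is the standard triple and $P=\ker e\cap\ker f_3$. We identify forms on $B$ with their pull-backs to $X$. The forms $\xi,\eta$ below are the differentials of the action coordinates [5] of the fibration, which is Lagrangian for $\omega_1$.

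\begin{stm}{Proposition 2-2-1}
There is a coframe $\xi,\eta$ of closed $1$-forms on $B$, cohomologous on $X$ to $e,f_3$, such that the $4$-forms of Lemma 2-0-2 satisfy
$$\int_Xm=\int_Xw=\int_XD_1=\int_XD_2=V .$$
\end{stm}

\begin{proof}
A fibre $C$ represents a non-zero element of $\Lambda^2P$, so the inclusion identifies $H_1(C,\R)$ with $P$. Let $Z$ be a vector field on $B$, and use the same letter for a lift to $X$. Since $\omega_1$ and $\omega_2$ vanish on all fibres, the forms $i_Z\omega_n|_C$ for $n=1,2$ are closed and independent of the lift. For $p\in P$ define a $1$-form on $B$ by
$$\beta_n^p(Z)=\big\langle[i_Z\omega_n|_C],\,p\big\rangle .$$
Suppose that $p$ comes from a loop in the fibre, and let $\ell$ be a loop in $X$. Carrying the first loop along $\ell$ within the fibres sweeps out a torus in the class $[\ell]\w p$, and the integral of $\omega_n$ over this torus is $\int_\ell\beta_n^p$. Thus
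$$\int_\ell\beta_n^p=\bar\omega_n([\ell],p).$$
By linearity this holds for all $p\in P$. So $\beta_n^p$ is closed, with class $\bar\omega_n(\cdot,p)$.

Let $p_1,p_2\in P$ be dual to $f_1,f_2$. Put
$$\xi=\beta_1^{p_1},\qquad \eta=-\beta_1^{p_2},\qquad \xi'=\beta_2^{p_2},\qquad \eta'=\beta_2^{p_1}.$$
By (2-0-1), $[\xi]=[\xi']=[e]$ and $[\eta]=[\eta']=[f_3]$. Where $Z\ne0$, the closed form $i_Z\omega_1|_C$ has no zeros and so is not exact. Hence $\xi,\eta$ is a coframe of $B$.

The integrals of $m$ and $w$ depend only on cohomology classes, and both equal $V$. As $m$ has no zeros, it is positive, so Lemma 2-0-2 applies.

Orient $B$ by $\xi\w\eta$, and let $s=\int_C\omega_3$, so that $[C]=s\,p_1\w p_2$. The bilinear relation for closed $1$-forms on the torus $C$ gives
$$\int_Ci_Z\omega_1\w i_Z\omega_2=s\big(\xi(Z)\xi'(Z)+\eta(Z)\eta'(Z)\big).$$
Taking $Z=Z_1$ and integrating over $B$, we obtain
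$$\int_XD_1=s\int_B\xi'(Z_1)\,\xi\w\eta=s\int_B\xi'\w\eta=\int_X\xi'\w\eta\w\omega_3=V .$$
In the same way $\int_XD_2=\int_X\xi\w\eta'\w\omega_3=V$.
\end{proof}

\subsection*{\S2-3 The inequality}

\begin{proof}[Proof of Theorem 1-4]
Choose a parallel coframe for which $\bar\omega$ is the standard triple and $\bar\gamma=a f_{123}$. Let $P_0=\ker e\cap\ker f_3$.

Suppose first that $P_0$ is rational and that $(*)$ holds. Take $\xi,\eta$ from Proposition 2-2-1. Since $\xi$ and $\gamma$ are closed, $\int_X\xi\w\gamma=aV$. The second inequality of Lemma 2-0-2 and the Cauchy--Schwarz inequality give
$$a^2V^2\le\int_Xm\cdot\int_X|\gamma|^2D_2=V\int_X|\gamma|^2D_2 .$$
Since $\int_XD_2=V$, it follows that
$$0<\int_X(1-|\gamma|^2)D_2\le(1-a^2)V .$$
In particular $a<1$. The first inequality of Lemma 2-0-2 and H\"older's inequality now give
$$\Big(\int_X(1-|\gamma|^2)^{1/3}v\Big)^3\le\int_Xw\cdot\int_XD_1\cdot\int_X(1-|\gamma|^2)D_2\le(1-a^2)V^3 .$$

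In general, take $g$ from Lemma 2-1-2 and replace $\omega^t$ and $\gamma$ by
$$\omega^t+g^*\bar\omega-\bar\omega,\qquad \gamma+g^*\bar\gamma-\bar\gamma .$$
For $g$ close to the identity, the hypotheses of the theorem still hold. The new flat data are $g^*\bar\omega$ and $g^*\bar\gamma$, so $a$ and $V$ are unchanged. The first case applies, with the coframe $g^*e,g^*f_i$. Letting $g$ tend to the identity proves the theorem.
\end{proof}

\section*{\S3. Proof of theorems}

In this section $T=T^3$ acts effectively on $M$ and preserves a closed $G_2$ structure $\phi$.

\subsection*{\S3-1 The orbits}

\begin{stm}{Proposition 3-1-1}
All stabilizers are finite. If $c=0$, the action is free.
\end{stm}

\begin{proof}
Suppose that some stabilizer has positive dimension. Then $c=0$ for every invariant closed $3$-form. We may assume that $[\phi]$ is rational. The identity component of the stabilizer is a torus in $G_2$, so it has dimension $1$ or $2$. If it has dimension $2$, it acts on the tangent space $\R\oplus\mathbb C^3$ as the diagonal torus of $SU(3)$, and nearby points in the direction of a coordinate axis of $\mathbb C^3$ have stabilizers of dimension $1$. So there is a point $p$ whose stabilizer has dimension $1$. Choose an integral basis of the Lie algebra with $U_1(p)=0$.

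The form $\alpha_1=\phi(U_2,U_3,\cdot)$ has rational periods. So $\alpha_1=du$ for an invariant function $u$ from $M$ to a circle. At $p$ the non-zero vector $U_2\times U_3$ is fixed by the stabilizer, and so it is tangent to the zero set of $U_1$. Since $du(U_2\times U_3)>0$, the image of this zero set under $u$ contains an interval. Let $L$ be a regular level set of $u$ containing a zero of $U_1$.

On $L$ the fields $U_2,U_3$ are independent, because $\alpha_1\neq0$ there. The quotient $Y$ of $L$ by the $2$-torus which they generate is a compact $4$-orbifold. Its tangent spaces are the orthogonal complements of the associative planes spanned by $U_2,U_3,U_2\times U_3$, and so they have a canonical orientation. The remaining circle acts on $Y$ with at least one fixed point.

Over a fixed point, some non-zero Killing field $U_1+s_2U_2+s_3U_3$ vanishes. Its linearization is a non-zero element of $\mathfrak g_2$ which annihilates the associative plane. It therefore lies in $\mathfrak{su}(2)$, and has weights $(\lambda,-\lambda)$ with $\lambda\ne0$. So the fixed points are isolated. The localization formula for orbifolds [17], applied to the constant function $1$, gives
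$$0=\sum_y\frac{-1}{n_y\lambda_y^2},$$
where $y$ runs over the fixed points and $n_y$ is the order of the orbifold group at $y$. This is a contradiction.

Now let $c=0$. The group $G_2$ acts simply transitively on the orthonormal triples on which $\phi$ vanishes. An element of the stabilizer of a point fixes the independent vectors $U_1,U_2,U_3$ there, so its differential is the identity. Being an isometry, it acts trivially on $M$.
\end{proof}

\subsection*{\S3-2 Null-homologous orbits}

\begin{stm}{Proposition 3-2-1}
If $o=0$, then $\Vol$ is unbounded on the invariant closed $G_2$ structures in $[\phi]$, and no finite cover of $M$ has a Ricci-flat metric.
\end{stm}

\begin{proof}
Here $c=0$, so $M$ is a principal $T$-bundle over an oriented $4$-manifold $W$, and the $\alpha_i$ descend to $W$. Put $\nu=-\alpha_1\w\alpha_2\w\alpha_3$.

By the transitivity used above, at each point there is a coframe in which
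\begin{equation}\phi=x_{123}-\sum x_i\w(e\w f_i+f_j\w f_k)\tag{3-2-1}\end{equation}
and the orbit is tangent to the vectors dual to $f_1,f_2,f_3$. Then $\nu=h\,x_{123}$, where $h>0$ is the squared norm of $U_1\w U_2\w U_3$. By Lemma 2-0-1, $\phi+K\nu$ is a closed $G_2$ structure for every $K\ge0$, with volume form $(1+Kh)^{1/3}\vol_\phi$. So the first assertion follows once we know that $\nu$ is exact on $M$.

The class $[\nu]$ depends continuously on $\phi$. For both assertions we may therefore assume that $[\phi]$ is rational. Take the basis $U_i$ integral. The $\alpha_i$ then have rational periods and are pointwise independent. Their periods form a lattice $\Lambda$, and they define a fibration $W\to\R^3/\Lambda$ with connected fibres. Thus $W$ is a principal circle bundle over a $3$-torus.

If its Euler class is not zero, then $\nu$ is exact already on $W$. Otherwise $W$ is a $4$-torus, and $H^1(W,\R)$ has a basis $\alpha_1,\alpha_2,\alpha_3,\tau$. Let $\vartheta_l$ be connection forms on $M\to W$, with curvatures $F_l$. The part of $\phi$ which is quadratic in the $\vartheta_l$ is $\sum\vartheta_j\w\vartheta_k\w\alpha_i$. The part of the equation $d\phi=0$ which is linear in the $\vartheta_l$ shows that
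$$[F_i]\w\alpha_j=[F_j]\w\alpha_i\quad\text{in }H^3(W,\R).$$
Write $[F_l]=\tau\w\sum_n\mu_{ln}\alpha_n+b_l$, where $b_l$ is a combination of the $\alpha_j\w\alpha_k$. The terms containing $\tau$ give $\mu_{ii}+\mu_{jj}=0$ and $\mu_{ik}=\mu_{jk}=0$. Hence $\mu=0$.

If every $b_l$ were zero, there would be a flat connection, and $\vartheta_{123}$ would be a closed form with non-zero integral over an orbit. This contradicts $o=0$. So some $[F_l]=b_l$ is not zero. Then $[\nu]$ is the product of $[F_l]$ with a combination of the $\alpha_i$. Since $F_l=d\vartheta_l$ on $M$, the form $\nu$ is exact on $M$.

Finally, $M$ is an iterated principal torus bundle. So it is aspherical, $\pi_1(M)$ is torsion-free and nilpotent, and $\pi_1(T)$ injects into $\pi_1(M)$. If a finite cover were Ricci-flat, $\pi_1(M)$ would be virtually abelian [2], and hence abelian. Then $M$ would be a homotopy torus, and the injectivity would give $o\ne0$.
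\end{proof}

\noindent\emph{Remark.} This case occurs on the nilmanifold of Fern\'andez [6]. There $\phi$ is given by (3-2-1) in a global coframe with $df_1=x_2\w x_3$ and $df_2=x_1\w x_3$, the other five forms being closed.

\subsection*{\S3-3 Homologically non-trivial orbits}

Suppose that $o\ne0$. Choose an invariant closed $3$-form $\chi$ with rational class and $\chi(U_1,U_2,U_3)\ne0$. For an integral basis $U_i$, suitable multiples of the forms $\chi(U_j,U_k,\cdot)$ define a map from $M$ to a $3$-torus which is a finite covering on each orbit. Let $X$ be a connected component of a fibre. It is a compact $4$-manifold transverse to the orbits. So the action defines an equivariant finite covering
$$\pi\colon M'=T\times X\longrightarrow M,$$
which does not depend on $\phi$. Compare [19].

\begin{stm}{Proposition 3-3-1}
The manifold $X$ is a $4$-torus or a K3 surface. The class $[\pi^*\phi]$ contains a torsion-free $G_2$ structure $\bar\phi$ with $\Vol(\pi^*\phi)\le\Vol(\bar\phi)$.
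\end{stm}

\begin{proof}
We work on $M'$ and write $\phi$ for $\pi^*\phi$.

\emph{The case $c\ne0$.} Choose a real basis $U_i$ with $c=1$. Then $\theta_i=\alpha_i$ are the closed forms of a flat connection on $M'\to X$. By the definition of $\alpha_i$, the expansion of $\phi$ has no terms quadratic in the $\theta_i$. So
$$\phi=\theta_{123}-\sum\theta_i\w\omega_i+2\gamma ,$$
where $\omega_i$ and $\gamma$ are closed forms on $X$. By Lemma 2-0-1, $\omega$ is a right-handed hypersymplectic triple, $|\gamma|<1$, and
$$\Vol(\phi)=\Theta\int_X(1-|\gamma|^2)^{1/3}v,\qquad \Theta=\Big|\int_T\theta_{123}\Big| .$$
After a change of the basis $U_i$ by $SL(3,\R)$, the triple is normalized. Theorem 2-0-3 gives a path to a hyperk\"ahler triple $\bar\omega$, which is again right-handed. So $X$ is a torus or a K3 surface.

Let $\bar\gamma$ be the harmonic representative of $[\gamma]$ in the hyperk\"ahler metric. It is parallel, and it is zero in the K3 case. Let $a$ be its norm. We have $a<1$ and
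$$\int_X(1-|\gamma|^2)^{1/3}v\le(1-a^2)^{1/3}V .$$
For the torus this is Theorem 1-4. For the K3 surface it follows from the arithmetic--geometric mean inequality $v\le\frac16\sum\omega_i^2$.

By Lemma 2-0-1, the form
$$\bar\phi=\theta_{123}-\sum\theta_i\w\bar\omega_i+2\bar\gamma$$
is a closed $G_2$ structure in the class $[\phi]$, with volume $\Theta(1-a^2)^{1/3}V$. It is parallel for the local product of $\sum\theta_i^2$ with the hyperk\"ahler metric. Hence $*\bar\phi$ is parallel for that metric too, and $\bar\phi$ is torsion-free.

\emph{The case $c=0$.} The first case applies to $\phi_\varepsilon=\phi+\varepsilon\pi^*\chi$ for small $\varepsilon\ne0$. So $X$ is a torus or a K3 surface. The form $\alpha_1$ of $\phi$ descends to a $1$-form without zeros on $X$. Hence $X$ is a torus, and $M'$ is a $7$-torus.

Regard a class $y\in H^3(M',\R)$ as a $3$-form on $H_1(M',\R)$, and compute $\det b_y$ in an integral basis. A torsion-free structure on $M'$ is a parallel form on a flat torus. So the first case and (1-1) show that $b_{[\phi_\varepsilon]}$ is definite and that
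$$\Vol(\phi_\varepsilon)^9\le|\det b_{[\phi_\varepsilon]}| .$$
Let $\varepsilon\to0$. Then $b_{[\phi]}$ is semidefinite, and $|\det b_{[\phi]}|\ge\Vol(\phi)^9>0$. Hence $b_{[\phi]}$ is definite, and we take for $\bar\phi$ the constant form in the class $[\phi]$.
\end{proof}

\begin{stm}{Lemma 3-3-2}
Cohomologous torsion-free $G_2$ structures on $M'$ have the same volume.
\end{stm}

\begin{proof}
On the $7$-torus the volume is $|\det b_y|^{1/9}$, where $y$ is the class.

Let $X$ be a K3 surface, and let $\phi'$ be torsion-free. By Bochner's theorem the parallel vector fields form a space of dimension $b_1(M')=3$. This space is closed under the cross product, so it spans an associative plane at each point. Hence
$$\phi'=\theta_{123}-\sum\theta_i\w\omega_i,$$
where the $\theta_i$ are parallel and orthonormal, and $\omega$ is a parallel standard triple on their common kernel.

Write $[\omega_i]=y_i+z_i$ with $y_i\in H^2(X,\R)$ and $z_i\in H^2(T,\R)$. Since $[\theta_{123}\w\omega_i^2]\ne0$, we have $y_i^2\ne0$. Since $\omega_i^3=0$, we have $3y_i^2z_i=0$. So $z_i=0$.

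The K\"unneth decomposition of $[\phi']$ therefore determines $[\theta_{123}]$ and $\sum[\theta_i]\otimes y_i$. It thus determines the triple $(y_1,y_2,y_3)$ up to $SL(3,\R)$, and so it determines
$$\Vol(\phi')=\Big|\int_T\theta_{123}\Big|\cdot\Big|\det\Big(\tfrac12\int_Xy_iy_l\Big)\Big|^{1/3}.$$
This proves the lemma.
\end{proof}

\subsection*{\S3-4 Proof of main theorems}

\begin{proof}[Proof of Theorem 1-2]
By Proposition 3-2-1, each of (1) and (3) implies (2). Assume (2). Proposition 3-3-1 gives (3). It applies to every invariant closed $G_2$ structure in $[\phi]$, with the same covering $\pi$. By Lemma 3-3-2 the resulting upper bound depends only on the class. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem 1-3]
By Theorem 1-2, $o\ne0$. Proposition 3-3-1 and Lemma 3-3-2 give
$$\Vol(\pi^*\phi)\le\Vol(\bar\phi)=\Vol(\pi^*\phi_0).$$
Dividing by the degree of $\pi$ proves the inequality. If $\phi$ is torsion-free, equality holds by Lemma 3-3-2.

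Conversely, suppose that equality holds. Then $\phi$ maximizes $\Vol$ among the invariant closed $G_2$ structures in its class. By (1-2), $\int_M\beta\w d{*\phi}=0$ for every invariant $2$-form $\beta$. Taking $\beta=*d{*\phi}$, we obtain $d{*\phi}=0$.
\end{proof}

\section*{\S4. Calabi--Yau structures}

Let $N$ be a compact connected $6$-manifold. An $SU(3)$ structure on $N$ is a pair $(\Omega,\omega)$ which is pointwise equivalent to the standard complex volume form and K\"ahler form of $\mathbb C^3$. It is a Calabi--Yau structure in the sense of [8] if both forms are closed. If only $\omega$ and $\operatorname{Re}\Omega$ are closed, the almost complex structure need not be integrable. Under a symmetry assumption, the periods detect integrability.

\begin{stm}{Theorem 4-1}
Let $(\Omega,\omega)$ be an $SU(3)$ structure on $N$ with $d\omega=0$ and $d\operatorname{Re}\Omega=0$, preserved by an effective action of $T^2$. Suppose that there is a Calabi--Yau structure $(\Omega_0,\omega_0)$ on $N$ with
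$$[\operatorname{Re}\Omega]=[\operatorname{Re}\Omega_0],\qquad[\omega]=[\omega_0].$$
Then $(\Omega,\omega)$ is a Calabi--Yau structure.
\end{stm}

\begin{proof}
On $N\times\R/\Z$ put $\phi=\operatorname{Re}\Omega+dt\w\omega$, and define $\phi_0$ in the same way. Then $\phi$ is a closed $G_2$ structure with $T^3$ symmetry, $\phi_0$ is torsion-free, and $[\phi]=[\phi_0]$. Both have volume $|\int_N\omega^3|/6$. By the equality case of Theorem 1-3, $\phi$ is torsion-free. Contracting the closed invariant form $*\phi$ with $\partial_t$ gives $\pm\operatorname{Im}\Omega$, which is therefore closed.
\end{proof}

\end{document}
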